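\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\begin{center}
{\bf\Large Isolated singularities of the Gaussian curvature equation\\[2mm]
with positive curvature and infinite area}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\begin{minipage}{12cm}
{\bf Abstract.} We classify the isolated singularities of the solutions to $\Delta u=-\kappa(z)e^{2u}$ for positive Lipschitz functions $\kappa$, without assuming finite area. Unless the area grows faster than every power, the singularity is either a cone or is uniformly asymptotic to an explicit profile made of finitely many periodic chains of spheres. Every profile occurs for every $\kappa$, and the classification fails for H\"older continuous curvature. As an application, the growth theorem of Eremenko, Gui, Li and Xu for entire solutions is extended to variable curvature.
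\end{minipage}
\end{center}

\section{Introduction}

Nitsche \cite{Nit} showed that an isolated singularity of a conformal metric $e^{u(z)}|dz|$ of constant negative curvature is a cone or a cusp. McOwen \cite{McO} and Kraus and Roth \cite{KR1} carried this over to the Gaussian curvature equation
\begin{equation}\label{pde}
\Delta u=-\kappa(z)\,e^{2u}
\end{equation}
with variable, strictly negative $\kappa$. For variable positive $\kappa$ the known classification \cite{KR2} requires the area $\iint e^{2u}$ to be finite. Our aim is to remove this hypothesis. For a function $u$ on the punctured unit disk $\D\setminus\{0\}$ we write
\[
M_u(r)=\sup_{|z|=r}u(z),\qquad A_u(r)=\iint_{r<|z|<1/2}e^{2u}.
\]

The new singularities have the following form. A \emph{phase of rank} $n\ge1$ is a (possibly multivalued) function
\[
\zeta(z)=\sum_{0<k\le n,\ n-k\text{ even}}\beta_k\,z^{-k/2}+\beta_0\log\frac1z
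\]
with complex coefficients, where $\beta_n\ne0$, and $\beta_0=0$ if $n$ is odd. The $n$ rays on which $\beta_n^2z^{-n}>0$ cut the punctured plane into closed sectors $S_1,\dots,S_n$. (For $n=1$ the two sides of the cut are distinguished.) Fix a branch $\zeta=x+iy$ on each sector. A \emph{profile of rank} $n$ is a function $\Lambda$ given on $S_j$ by
\begin{equation}\label{profile}
\Lambda(z)=\frac{|\zeta'(z)|}{a_je^{x}+b_je^{-x}+2\Re(c_je^{iy})},\qquad a_j,b_j>0,\quad a_jb_j-|c_j|^2=\frac14,
\end{equation}
such that the quotient of the two expressions on each ray tends to $1$ as $z\to0$. This just says that the dominant terms of the two denominators agree. The profiles with a given phase thus depend on $2n$ real parameters. Replacing a branch $\zeta$ by $\pm\zeta+\text{const}$ only changes $a_j,b_j,c_j$.

\begin{theorem}\label{main}
Let $\kappa:\D\to\R$ be locally Lipschitz with $\kappa(0)>0$, and let $u$ be any $C^2$--solution to \eqref{pde} in $\D\setminus\{0\}$. Then exactly one of the following holds.
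\begin{itemize}
\item[(a)] $A_u$ is bounded, and for some $\alpha<1$ the function $u(z)+\alpha\log|z|$ extends continuously to $z=0$.
\item[(b)] There is a profile $\Lambda$ of rank $n\ge1$ such that, for every $\delta<1/2$,
\begin{equation}\label{asy}
u(z)=\log\frac{\Lambda(z)}{\sqrt{\kappa(0)}}+O(|z|^\delta)\qquad\text{as }z\to0.
\end{equation}
In particular,
\begin{equation}\label{order}
M_u(r)=\Big(1+\frac n2\Big)\log\frac1r+O(1),\qquad A_u(r)\sim\frac{2n|\beta_n|}{\kappa(0)}\,r^{-n/2}.
\end{equation}
\item[(c)] $\log A_u(r)/\log(1/r)\to+\infty$ as $r\to0$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{real}
Let $\kappa$ be as in Theorem \ref{main}. For every profile $\Lambda$ and every $\delta<1/2$ there is a solution to \eqref{pde} in a punctured neighborhood of $0$ which satisfies \eqref{asy}.
\end{theorem}

We add three comments. First, the two theorems together give the exact list, up to $o(1)$, of all singularities outside case (c), and this list depends on $\kappa$ only through $\kappa(0)$. The possible orders $\lim M_u(r)/\log(1/r)$ in the list are the numbers $\alpha<1$ and $3/2,\,2,\,5/2,\dots$. If $A_u(r)=o(r^{-1/2})$ along a single sequence $r\to0$, the singularity is already a cone. No such list can be expected in case (c): for $\kappa\equiv1$ it contains the pullback of the spherical metric under $F(1/z)$ whenever $\log F'$ is transcendental entire.

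Second, for constant curvature Liouville's formula $e^u=2|f'|/(1+|f|^2)$ reduces the problem to function theory. By the work of F.~and R.~Nevanlinna (see \cite{Nev}), a locally univalent meromorphic function of finite order in the plane has a polynomial Schwarzian derivative, and can be studied by asymptotic integration \cite{Sib}. Eremenko \cite{Ere} and Eremenko, Gui, Li and Xu \cite{EGLX} described the entire solutions of finite order in this way. These are the closest predecessors of Theorem \ref{main}. For variable curvature there is no function $f$. The finite area case (a) is due to Kraus and Roth \cite{KR2}, after Chou and Wan \cite{CW} for constant $\kappa$. For infinite area, the closest result we know is that of Cai, Lai and Zhang \cite{CLZ}: an entire solution which is bounded above has area $O(R^{2-\eps})$ in the disk of radius $R$, for measurable $\kappa$ between two positive constants.

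Third, the proofs use only that $\kappa$ is continuous at $0$, locally Lipschitz elsewhere, and
\begin{equation}\label{weak}
|\nabla\kappa(z)|\le C|z|^{\gamma-1}\quad\text{near }0,\qquad\text{for some }0<\gamma\le1/2.
\end{equation}
Both theorems then hold with $\delta<\gamma$. In contrast to the negative curvature theory \cite{KR1}, however, H\"older continuity is not enough.

\begin{theorem}\label{sharp}
For every $\varrho>0$ there are a positive function $\kappa$ on $\D$ and a solution $u$ to \eqref{pde} in $\D\setminus\{0\}$ such that $A_u(r)\asymp r^{-\varrho}$ and none of (a), (b), (c) holds. Here $\kappa$ is smooth off $0$ and belongs to $W^{1,p}(\D)$ for all $p<\infty$, so it is H\"older continuous with every exponent less than $1$.
\end{theorem}

Our application concerns entire solutions. Put $k(u)=\limsup_{z\to\infty}u(z)/\log|z|$. For curvature $1$ it is proved in \cite{EGLX} that the finite values of $k(u)$ are $-2$ and $0,1/2,1,\dots$.

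\begin{theorem}\label{global}
Let $K:\C\to(0,\infty)$ be locally Lipschitz with $|\nabla\log K|\le C(1+|z|)^{-1-\gamma}$ for some $\gamma>0$.
\begin{itemize}
\item[(a)] An entire solution to $\Delta u=-Ke^{2u}$ has $k(u)<-1$ if its area is finite, and $k(u)\in\{-\frac12,0,\frac12,1,\dots\}\cup\{\infty\}$ otherwise.
\item[(b)] For every integer $d\ge0$ there is an entire solution with $k(u)=d/2$ and with arbitrarily prescribed $u(0)$ and $\nabla u(0)$.
\end{itemize}
\end{theorem}

This applies to every positive Lipschitz function on the Riemann sphere.

Our substitute for Liouville's formula is a transport equation for a Hermitian matrix built from $e^{-u}$. Its error term involves only the variation of $\log\kappa$, however strongly the metric concentrates. Section \ref{prel} derives this equation and some estimates. We prove Theorem \ref{main} in \S\ref{quant}--\S\ref{prof}, Theorem \ref{real} in \S\ref{exist}, Theorem \ref{global} in \S\ref{entire} and Theorem \ref{sharp} in \S\ref{example}. An appendix records the facts about potentials that we use.

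\section{Preliminaries}\label{prel}

In this section $K$ is positive and locally Lipschitz, and $u$ is a $C^2$--solution to $\Delta u=-Ke^{2u}$. By elliptic regularity $u\in W^{3,p}_{\rm loc}$ for all $p<\infty$. We write $B_r(z)$ for open disks and $\mu$ for the measure with density $Ke^{2u}$.

\subsection{Conformal metrics and a transport equation}

Let $Q=u_{zz}-u_z^2$, which is half the Schwarzian of $e^u|dz|$. Differentiation gives
\begin{equation}\label{dbar}
Q_{\bar z}=-\tfrac14K_z\,e^{2u}.
\end{equation}
For constant $K$ this is the classical fact that $Q$ is holomorphic, which also underlies \cite{HW,CLZ}. Put $v=e^{-u}$ and
\[
H=\begin{pmatrix}v&v_{\bar z}\\ v_z&v_{z\bar z}\end{pmatrix},\qquad
N(H)=\begin{pmatrix}0&0\\0&\det H/H_{11}\end{pmatrix},
\]
\[
L_QX=\begin{pmatrix}0&1\\-Q&0\end{pmatrix}X\,dz+X\begin{pmatrix}0&-\overline Q\\1&0\end{pmatrix}d\bar z .
\]

\begin{lemma}[Transport equation]\label{transport}
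The matrix $H$ is positive definite, $\det H=K/4$ and $0\le N(H)\le H$. Along every piecewise smooth path,
\begin{equation}\label{tr}
dH=L_QH+N(H)\,d\log K.
\end{equation}
If $\lambda$ is a positive Lipschitz function on the path and $\tau=\lambda H_{11}+H_{22}/\lambda$, then
\begin{equation}\label{trace}
|d\log\tau|\le\big(\lambda+|Q|/\lambda\big)|dz|+|d\log K|+|d\log\lambda|.
\end{equation}
\end{lemma}

\begin{proof}
We have $\det H=v^2(\log v)_{z\bar z}=K/4$ and $v_{zz}=-Qv$. This gives three entries of \eqref{tr}, and the fourth follows by differentiating $H_{22}=(|v_z|^2+K/4)/v$. The matrix $H-N(H)$ has determinant $0$ and a positive first entry. Finally, \eqref{trace} follows from \eqref{tr} and $2|H_{12}|\le\tau$.
\end{proof}

We also use \eqref{tr} as an ordinary differential equation for a positive definite matrix $H$, with an arbitrary continuous function $Q$. It preserves $\det H/K$, so by \eqref{trace} its solutions exist along the whole path. If $\det H=K/4$, $H_{11}=e^{-u}$ and $H_{21}=-pe^{-u}$, it is equivalent to
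\begin{equation}\label{pfaff}
du=2\Re(p\,dz),\qquad dp=(Q+p^2)\,dz-\tfrac14Ke^{2u}\,d\bar z .
\end{equation}

Equation \eqref{tr} is invariant under a conformal change of coordinate $\zeta=\zeta(z)$. The new quantities are determined by
\begin{equation}\label{change}
\tilde v=|\zeta'|v,\qquad Q=\tilde Q\,\zeta'^2+\tfrac12\{\zeta,z\},\qquad \tilde H=JHJ^*,
\end{equation}
where $\{\zeta,z\}$ is the Schwarzian derivative and $J$ is a lower triangular matrix of determinant $1$ depending only on the change of coordinate.

Finally, let $Q_0$ be holomorphic, let $w=(w_1,w_2)$ be a fundamental system of $w''+Q_0w=0$, and let $Y$ have rows $w,w'$. The substitution $H=YGY^*$ turns \eqref{tr} into
\begin{equation}\label{G}
dG=\Theta G+G\Theta^*+N_w(G)\,d\log K,\qquad
\Theta=\frac{Q-Q_0}{\det Y}\begin{pmatrix}w_1w_2&w_2^2\\-w_1^2&-w_1w_2\end{pmatrix}dz.
\end{equation}
Here $N_w(G)=\det G\cdot\hat w\hat w^*/(wGw^*)$ with $\hat w=(-w_2,w_1)^T$. We have $0\le N_w(G)\le G$, and $N_w$ is Lipschitz near $G=I$, uniformly in $w$.

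\subsection{Integrability and perturbation}

The next lemma is a form of the Frobenius theorem in which the compatibility condition is needed only along the solution.

\begin{lemma}\label{frob}
Let $D=\{t+i\theta:t\ge0,\ \theta_-(t)\le\theta\le\theta_+(t)\}$ with smooth functions $\theta_-<\theta_0<\theta_+$, or let $D=\C$ and $\theta_0=0$. Let $Q$ be continuous and in $W^{1,1}_{\rm loc}$ near $D$. Suppose that a pair of functions $(u,p)$ solves \eqref{pfaff} along the graph of $\theta_0$ and along all vertical segments in $D$, and that \eqref{dbar} holds almost everywhere in $D$. Then $(u,p)\in C^1(D)$, and \eqref{pfaff} holds along all paths in $D$. In particular, $\Delta u=-Ke^{2u}$ and $Q=u_{zz}-u_z^2$.
\end{lemma}

\begin{proof}
In the coordinates $t$ and $\vartheta=\theta-\theta_0(t)$, write \eqref{pfaff} as $y_t=F_1(t,\vartheta,y)$, $y_\vartheta=F_2(t,\vartheta,y)$, where $y=(u,p)$. Mollify $Q$ and $K$, and construct $y_m=(u_m,p_m)$ from the mollified system by integrating along the same curves, with the same value at one point of the graph. Then $y_m\to y$ locally uniformly. The defect $R_m=\partial_ty_m-F_{1,m}(t,\vartheta,y_m)$ vanishes for $\vartheta=0$, and differentiation gives, on compact sets,
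\[
|\partial_\vartheta R_m|\le C|R_m|+C\big|(Q_m)_{\bar z}+\tfrac14(K_m)_ze^{2u_m}\big|.
\]
The last term tends to $0$ in $L^1_{\rm loc}(D)$, hence so does $R_m$. Thus $y$ satisfies both equations in the sense of distributions. Their right-hand sides are continuous on $D$, and the claim follows.
\end{proof}

\begin{lemma}\label{gron}
Consider a path from $\zeta_0$ to $\zeta_1$ in the $\zeta$--plane on which $x=\Re\zeta$ is monotone and $\int|Q_0+\frac14||d\zeta|\le M$. Let the matrix functions $X,X_0$ satisfy $dX_0=L_{Q_0}X_0$ and $\|dX-L_{Q_0}X\|\le h\|X\||d\zeta|$, where $\nu:=\int h|d\zeta|\le M$. Then
\[
\|(X-X_0)(\zeta_1)\|\le C_M\,e^{|x_1-x_0|}\big(\|(X-X_0)(\zeta_0)\|+\nu\|X(\zeta_0)\|\big).
\]
\end{lemma}

\begin{proof}
The equation $w''=w/4$ has the solutions $e^{\pm\zeta/2}$. So the propagator of $L_{-1/4}$ between two points with real parts $x',x''$ has norm at most $Ce^{|x'-x''|}$. These exponents add along the path. Variation of constants and Gronwall's inequality therefore give the same bound, with a constant $C_M$, for the propagator of $L_{Q_0}$ and for the growth of $X$. Now apply variation of constants to $X-X_0$.
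\end{proof}

\subsection{Superharmonic functions and the size of the Schwarzian}

We use Shafrir's inequality \cite{Sha}: if $1/M\le K\le M$ in $B_2$, then $\sup_{B_1}u+C_1\inf_{B_2}u\le C_2$ for concentric disks, with positive constants depending only on $M$. The second estimate below plays the part of the lemma on the logarithmic derivative.

\begin{lemma}\label{local}
Suppose that $1/M\le K\le M$ and $|\nabla K|\le M$ in $B_3=B_3(z_0)$, and put $m=m(z_0)=1+\|u\|_{L^1(B_3)}$. Then, with $C=C(M)$,
\[
\mu(B_2)+\sup_{B_1}|u|+\int\log^+\frac1{|z-z_0|}\,d\mu(z)\le Cm,\qquad \iint_{B_1}|Q|\le Cm^2.
\]
\end{lemma}

\begin{proof}
A test function bounds $\mu(B_2)$. Since $u$ is superharmonic, $u\ge-m$ in $B_2$, and Shafrir's inequality gives $u\le Cm$ in $B_1$. Jensen's formula on $B_1$ then bounds the logarithmic integral.

On $B_2$ write $u$ as the logarithmic potential of $\mu|_{B_2}$ plus a harmonic function, whose $L^1$--norm is at most $Cm$. On $B_{3/2}$ the $L^1$--norm of $u_z$ and, by the Calder\'on--Zygmund inequality, the weak $L^1$--norm of $u_{zz}$ are at most $Cm$. Hence $\iint_{B_{3/2}}|Q|^{1/2}\le Cm$. Let $E$ be the Cauchy transform of $Q_{\bar z}|_{B_2}$. By \eqref{dbar}, $\|E\|_{L^1(B_2)}\le Cm$. As $Q-E$ is holomorphic, $|Q-E|^{1/2}$ is subharmonic, so it is at most $Cm$ in $B_1$.
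\end{proof}

\section{Main results and proofs}

In \S\ref{quant}--\S\ref{exist} we assume \eqref{weak} and, after adding a constant to $u$, that $\kappa(0)=1$. We work on the cylinder $\C/2\pi i\Z$ with the coordinate $s=t+i\theta=\log(1/z)$. Put $U(s)=u(e^{-s})-t$ and $K(s)=\kappa(e^{-s})$. After a dilation of $z$,
\begin{equation}\label{cyl}
\Delta U=-Ke^{2U},\qquad \tfrac12\le K\le2,\qquad|\nabla\log K|\le Ce^{-\gamma t}\qquad(t>-4).
\end{equation}
The symbols $Q,H,v,m$ refer to $U$, and primes denote derivatives in $s$. For functions on $\{t>0\}$, extended by zero, let $\|f\|_\sigma=\iint e^{-\sigma t}|f|$. The Cauchy kernels $k_\sigma$ are defined in the appendix.

\subsection{Quantization of the growth}\label{quant}

Let $\cA(t)$ and $\cQ(t)$ be the integrals of $Ke^{2U}$ and $|Q|$ over $\{0<\Re s<t\}$, and let $\overline U(t)$ be the mean of $U$ over $\theta$.

\begin{lemma}
For $t\ge0$,
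\begin{gather}
-\overline U(t)\le C(1+t)^{1/2}\big(1+t+\cQ(t)\big)^{1/2},\label{e1}\\
\cA(t)\le C(1+t)\big(1+\cQ(t+1)\big)^{1/2},\label{e2}\\
m(s)\le C(1+t)\big(1+\cA(t+3)\big),\qquad\cQ(t)\le C(1+t)^3\big(1+\cA(t+3)\big)^2.\label{e3}
\end{gather}
\end{lemma}

\begin{proof}
For a constant $\lambda\ge1$, \eqref{trace} gives
\[
-U(t+i\theta)\le\log(\tau/\lambda)\le C+\int_0^t\big(\lambda+|Q(t'+i\theta)|/\lambda\big)\,dt'.
\]
Averaging over $\theta$ and taking $\lambda^2=1+\cQ(t)/(1+t)$ proves \eqref{e1}. Next,
\begin{equation}\label{flux}
\overline U{}'(t)=\overline U{}'(0)-\cA(t)/2\pi .
\end{equation}
Thus $\overline U$ is concave and $-\overline U{}'(t)\le\overline U(t)-\overline U(t+1)\le C(1+t)-\overline U(t+1)$, which gives \eqref{e2}. The first part of \eqref{e3} follows from \eqref{flux} and $|U|\le-U+e^{2U}$. The second then follows from Lemma \ref{local}.
\end{proof}

The area is thus at most about the square root of $\cQ$, while by \eqref{dbar} the failure of $Q$ to be holomorphic is at most the area. So $Q$ is holomorphic to leading order.

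\begin{proposition}\label{schw}
Suppose that (c) fails and that $\cA$ is unbounded. Then there is a phase $\zeta$ of rank $n\ge1$ with the following properties. For $0<\delta<\gamma$ and $\sigma=n/2-\delta$ we have $\|Q_{\bar s}\|_\sigma<\infty$ and
\begin{equation}\label{Qexp}
Q=-\tfrac14\zeta'^2+E+O(e^{(n-1)t/2}),\qquad E=k_\sigma*(1_{t>0}\,Q_{\bar s}).
\end{equation}
Moreover, $\cA(t)+m(s)\le C_\eps e^{(n/2+\eps)t}$ for every $\eps>0$.
\end{proposition}

\begin{proof}
(i) There are $\varrho>0$ and arbitrarily large $T$ with $\cA(T)\le e^{\varrho T}$. Fix a non-integer $\sigma>2\varrho$ and let
\[
X=\iint_{0<t<T-3}e^{-\sigma t}|Q|.
\]
By \eqref{e3} the region $T-4<t<T-3$ contributes at most a constant independent of $T$. Apply Proposition \ref{kernel}(b) to $\chi Q$, where the cutoff $\chi(t)$ is supported in $[0,T-3]$ and equals $1$ on $[1,T-4]$. With \eqref{dbar} we get
\[
X\le C+C\int_{0<t<T-3}e^{-\sigma t}\,d\mu .
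\]
Now $\cA(t)\le C(1+t)(1+X)^{1/2}e^{\sigma t/2}$. For $t\le T-4$ this follows from \eqref{e2}, and for $T-4\le t\le T$ from the choice of $T$. Hence $X\le C+C(1+X)^{1/2}$. So $X$ is bounded independently of $T$, and $\|Q\|_\sigma<\infty$.

(ii) Let
\begin{equation}\label{s0}
\sigma_0=\inf\{\sigma>0:\|Q\|_\sigma<\infty\}.
\end{equation}
By \eqref{e2} and \eqref{e3}, $\cA(t)+m(s)\le C_\eps e^{(\sigma_0/2+\eps)t}$. Now take a non-integer $\sigma\in(\sigma_0/2-\gamma,\sigma_0/2)$. By \eqref{dbar} and \eqref{cyl}, $\|Q_{\bar s}\|_\sigma<\infty$. So $E=k_\sigma*(1_{t>0}Q_{\bar s})$ satisfies $\|E\|_\sigma<\infty$, and $P=Q-E$ is holomorphic for $t>0$. In its expansion $P=\sum_{k\in\Z}d_ke^{ks}$ we have $d_k=0$ for $k>\sigma_0$, because $\|P\|_k<\infty$.

Let $n$ be the largest $k\ge1$ with $d_k\ne0$, and let $n=0$ if there is none. Then $P=O(e^{nt})$, so $n\le\sigma_0\le\max(n,\sigma)$. Since $\sigma<\sigma_0$, we conclude that $\sigma_0=n$.

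If $n=0$, then $\sigma<0$ and $\cQ(t)=O(t)$. By \eqref{e1} and \eqref{flux}, $\cA$ would be bounded. Thus $n\ge1$. Expand $2\sqrt{-P}$ in the powers $e^{ns/2},e^{(n-2)s/2},\dots$, and let $\zeta'$ be the sum of the terms with non-negative exponent. Termwise integration gives a phase $\zeta$. The omitted terms are $O(e^{-t/2})$, which proves \eqref{Qexp}. The kernel $k_\sigma$ is the same for all $\sigma\in(n/2-\gamma,n/2)$, so $\zeta$ does not depend on $\delta$.
\end{proof}

\subsection{The asymptotic profile: Proof of Theorem \ref{main}}\label{prof}

If the area is finite, (a) follows from \cite[Theorem 1.1]{KR2}, which gives this conclusion for every bounded continuous $\kappa\ge0$ on a punctured disk. So assume that we are in the situation of Proposition \ref{schw}. At this stage we have no useful pointwise bound for $E$. We shall instead reach each point along a path on which $E$ is small in the mean.

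(i) Fix a sector $S_j$ and a branch of $\zeta$. Since $\log\zeta=ns/2+\log\beta_n+O(te^{-t})$, we may assume after a change of sign that $\xi=\zeta(s)$ is a conformal coordinate (on the universal cover) with range
\[
\Omega=\{|\xi|>R,\ |\arg\xi-\pi/2|<3\pi/4\},
\]
and that the part of $S_j$ near the singularity lies in $\Omega'=\Omega\cap\{|\arg\xi-\pi/2|<2\pi/3\}$. We have $|\zeta'|\asymp|\xi|\asymp e^{nt/2}$ and $\{\zeta,s\}=O(1)$.

Put $\eta=2\delta/n$ and $\eta'=2\gamma/n>\eta$. Let $h=|\tilde Q+\frac14|+|\xi|^{-1-\eta}$, so that $|d\log K|\le Ch|d\xi|$. By \eqref{change}, \eqref{Qexp} and Proposition \ref{kernel}(c), for large $\xi\in\Omega'$,
\begin{equation}\label{h}
h(\xi)\le C|\xi|^{-1-\eta}+C|\xi|^{-1-\eta'}\int_{|\xi'-\xi|<|\xi|/10}\frac{d\mu(\xi')}{|\xi-\xi'|}.
\end{equation}
Let $\xi_0\in\Omega'$ with $\rho=|\xi_0|$ large. Proposition \ref{schw} and Lemma \ref{local} give
\begin{equation}\label{mass}
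\mu(\Omega\cap B_{10\rho}(0))+\int_\Omega\log^+\frac1{|\xi'-\xi_0|}\,d\mu(\xi')\le C_\eps\rho^{1+\eps}.
\end{equation}

(ii) For $0\le a\le1$ let the path $\Pi_a$ descend vertically from $a+i\infty$ to $a+2i\rho$ and then run straight to $\xi_0$. It stays in $\Omega'\cap\{|\xi|\ge\rho/3\}$. We claim that
\begin{equation}\label{mean}
\int_0^1\int_{\Pi_a}h\,|d\xi|\,da\le C\rho^{-\eta}.
\end{equation}
The direction $\varphi(a)=\arg(a+2i\rho-\xi_0)$ of the final segment satisfies $|\varphi'(a)|\asymp1/\rho$. The distance from $\xi'$ to the line through this segment is $|\xi'-\xi_0|\,|\sin(\varphi(a)-\arg(\xi'-\xi_0))|$. By \eqref{h} and Proposition \ref{lines}, the final segments contribute at most
\[
C\rho^{-\eta}+C\rho^{-1-\eta'}\int_{\Omega\cap B_{10\rho}(0)}\Big(\log\rho+\log^+\frac1{|\xi'-\xi_0|}\Big)d\mu(\xi').
\]
By \eqref{mass} with $\eps<\eta'-\eta$, this is $O(\rho^{-\eta})$. For the vertical parts the distance is $|a-\Re\xi'|$, and the same computation bounds the contribution of the heights between $2^k\rho$ and $2^{k+1}\rho$ by $C(2^k\rho)^{-\eta}$. Summation proves \eqref{mean}.

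(iii) Write $\tilde H=YGY^*$ as in \eqref{G}, with $Q_0=-1/4$ and $w=(e^{\xi/2},e^{-\xi/2})$. In the strip $0\le\Re\xi\le1$ the matrices $Y^{\pm1}$ are bounded, so $\|dG\|\le Ch\|G\||d\xi|$ there. Hence $G$ has a limit along every vertical half-line on which $h$ is integrable. By \eqref{mean}, $h$ is integrable over the upper part of the strip. There are therefore heights $y_k\to\infty$ with $\int_0^1h(a+iy_k)\,da\to0$, and so all these limits equal one matrix $G_\infty$. Since $\det G=K/4$, this matrix is positive definite with determinant $1/4$.

Put $H_*=YG_\infty Y^*$. With $\xi=x+iy$, its first entry has the form
\[
v_*=a_je^x+b_je^{-x}+2\Re(c_je^{iy}),\qquad a_jb_j-|c_j|^2=\tfrac14,
\]
and $v_*\asymp e^{|x|}$. Choose $a$ with $\int_{\Pi_a}h|d\xi|\le C\rho^{-\eta}$. Gronwall's inequality gives $\|\tilde H-H_*\|\le C\rho^{-\eta}$ at $a+2i\rho$. Lemma \ref{gron}, applied to the final segment, then yields
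\begin{equation}\label{close}
\|\tilde H(\xi_0)-H_*(\xi_0)\|\le C\rho^{-\eta}e^{|\Re\xi_0|}.
\end{equation}
Thus $\tilde v/v_*=1+O(\rho^{-\eta})=1+O(|z|^\delta)$, which is \eqref{asy} in $S_j$. As the sectors are closed, the matching condition on the rays holds automatically.

(iv) We have $\Lambda\asymp|z|^{-1-n/2}e^{-|x|}$, and $x$ vanishes somewhere on every small circle. This gives the formula for $M_u$. Further, $v_*^{-2}=\Delta\log v_*$ has integral $4\pi$ over each horizontal strip of height $2\pi$, and it is $O(e^{-2|x|})$. So each sector contributes $(2+o(1))|\beta_n|r^{-n/2}$ to $A_u(r)$. This proves \eqref{order}, which also shows that the three cases exclude one another.\qed

\subsection{Existence of all profiles: Proof of Theorem \ref{real}}\label{exist}

We first realize $\Lambda$ with constant curvature. This is a form of the classical realization of Stokes data (cf.~\cite{Nev,Sib}), and we use a standard quasiconformal surgery. We then change the curvature by a fixed point argument. Let $0<\delta<\gamma$ and $\sigma=n/2-\delta>0$.

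\medskip
(i) \emph{Constant curvature.} Near one of the $n$ rays choose the sign of $\zeta$ so that $x\to+\infty$. With this $\zeta$, the two expressions \eqref{profile} have the same coefficient $a$, and
\[
\Lambda|dz|=\frac{2|df|}{1+|f|^2},\qquad f=2(ae^\zeta+\bar c),
\]
with possibly different constants $c$ on the two sides. In a narrow sector about the ray replace $c$ by a smooth function of $\arg z$ which interpolates between them. Near $0$ the map $f$ is still a local diffeomorphism. Pulling back the spherical metric, we obtain a smooth Riemannian metric of curvature $1$ on a punctured disk.

Its Beltrami coefficient $f_{\bar z}/f_z$ extends smoothly to $0$ and vanishes there to infinite order. So the Taylor series of a smooth isothermal coordinate at $0$ contains only powers of $z$. After composition with a polynomial this coordinate is $z+O(|z|^{n+3})$. Each expression \eqref{profile} satisfies $|\nabla\log\Lambda|=O(|z|^{-1-n/2})$, and near the rays their logarithms differ by exponentially small terms. In the new coordinate the metric therefore gives a solution $u_0=\log\Lambda+O(|z|)$ to $\Delta u_0=-e^{2u_0}$.

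\medskip
(ii) \emph{Geometry of $u_0$.} Let $U_0,Q_0,H_0,v_0$ be the corresponding quantities on the cylinder. We apply \S\ref{quant}--\S\ref{prof} to $u_0$, for which $E=0$, and use the resulting phase $\zeta$ of rank $n$. After a translation in $t$, \eqref{Qexp} and \eqref{close} give, for $t\ge0$,
\begin{equation}\label{base}
|\tilde Q_0+\tfrac14||d\zeta|\le Ce^{-t/2}|ds|,\qquad\|\tilde H_0\|\le Ce^{|x|},\qquad v_0\asymp e^{-nt/2}e^{|x|}.
\end{equation}
Let $\Gamma_j$ be the curve $x=0$ in $S_j$. Let $V_j$ be the part of $\{t>0\}$ between $\Gamma_j$ and $\Gamma_{j+1}$ (indices modulo $n$), and let $\Sigma_j$ be the curve $\partial_\theta x=0$ in $V_j$, with endpoint $s_j$ on $t=0$. By the implicit function theorem, after a further translation these curves are graphs over $t\ge0$ with bounded slope. They are asymptotic to the middle lines and to the edges of the $S_j$, respectively. Moreover, $x$ is monotone on $\Sigma_j$ and on each segment $t=\text{const}$ from $\Gamma_j$ to $\Sigma_{j-1}$ or $\Sigma_j$.

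On $V_j$ write $H_0=Y_jY_j^*$, where $Y_j$ is a fundamental matrix for $Q_0$ with first row $(w_1,w_2)$. It is unique up to a constant unitary factor on the right. Choose the sign of $\zeta$ so that $\zeta(V_j)$ contains a right half-plane. There $w_2/w_1$ has spherical derivative $1/\tilde v_0=O(e^{-x})$. So it has a limit as $x\to\infty$, and its spherical distance from the limit is $O(e^{-x})$. We choose the unitary factor so that the limit is $0$. Then
\begin{equation}\label{w}
|w_2|^2\le Ce^{-nt/2}\ \text{ in }V_j,\qquad|w_1|^2\le Ce^{-nt/2}\ \text{ on }\partial V_j,\qquad|w_1|^2\sim v_0\to\infty\ \text{ on }\Sigma_j .
\end{equation}

Orient $\partial V_j$ inwards along $\Gamma_j$ and outwards along $\Gamma_{j+1}$. For bounded holomorphic functions $E$ on $\{t\ge0\}$ put
\[
\ell_j(E)=\frac1{\det Y_j}\int_{\partial V_j}Ew_1^2\,ds.
\]
The same integral with $w_2^2$ vanishes, by \eqref{w} and Cauchy's theorem.

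The functionals $\ell_1,\dots,\ell_n$ are linearly independent. Indeed, suppose that $\sum\lambda_k\ell_k=0$, and consider the Cauchy integral
\[
\Phi(\xi)=\sum_k\lambda_k\,\ell_k\Big(s\mapsto\frac1{e^{s-\xi}-1}\Big),
\]
defined off the contours. It vanishes for $\Re\xi<0$. The jump formula on the arc $\partial V_j\cap\{t=0\}$ shows that $\Phi=\pm2\pi i\lambda_jw_1^2/\det Y_j$ in $V_j$. But by \eqref{w}, $\Phi$ stays bounded as $t\to\infty$ on $\Sigma_j$, while $w_1$ does not. Hence $\lambda_j=0$. We may therefore fix bounded holomorphic functions $E_1,\dots,E_n$ with $\ell_j(E_k)=\delta_{jk}$.

\medskip
(iii) \emph{A fixed point.} Let $K_T=1+\chi(t-T)(K-1)$, where the cutoff $\chi$ vanishes on $(-\infty,0]$ and equals $1$ on $[1,\infty)$. For small $\eps>0$ let $\mathcal K$ be the set of pairs $(g,q)$, where $g$ is measurable on $\{t>0\}$ with $0\le g\le2$, and $q\in\C^n$ with $|q|\le\eps$. With the weak-$*$ topology for $g$, this set is convex, compact and metrizable. For $(g,q)\in\mathcal K$ put
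\[
f_g=-\tfrac14(K_T)_s\,g\,e^{2U_0},\qquad Q=Q_0+k_\sigma*f_g+\sum_kq_kE_k .
\]
By \eqref{base}, the integral of $e^{2U_0}$ over $B_r(s)$, $r\le1$, is at most $C\min(\rho r,\rho^2r^2)$, where $\rho=e^{nt/2}$. Consequently
\[
\|f_g\|_\sigma\le Ce^{(\delta-\gamma)T},\qquad
\iint_{B_1(s)}\frac{|f_g(s')|}{|s-s'|}\le C(1+t)e^{(n/2-\gamma)t}\,1_{t>T-1}.
\]
By Proposition \ref{kernel}(c) we can choose $T=T(\eps)$ so that, for $t\ge0$,
\begin{equation}\label{small}
|k_\sigma*f_g|\le\eps^2e^{\sigma t},\qquad|\nabla\log K_T|\le\eps^2e^{-\delta t}.
\end{equation}
In particular $|Q-Q_0|\le C\eps e^{\sigma t}$. Here and below, constants are independent of $\eps$.

On $\Gamma_j$ we have $\|\Theta\|\le C\eps e^{-\delta t}|ds|$. By the contraction principle, \eqref{G} with curvature $K_T$ has a solution on $\Gamma_j$ which tends to $I$ at infinity. It is unique, and $G=I+O(\eps e^{-\delta t})$. The matrix $H=Y_jGY_j^*$ is unchanged if we use $Y_{j-1}$ instead, and $\det H=K_T/4$. Continue $H$ by \eqref{tr} along the segments $t=\text{const}$ as far as $\Sigma_{j-1}$ and $\Sigma_j$. This defines $H$ on the half-cylinder cut along the $\Sigma_j$. Lemma \ref{gron} in the coordinate $\zeta$, together with \eqref{base}, gives
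\begin{equation}\label{ratio}
|H_{11}/v_0-1|\le C\eps e^{-\delta t}.
\end{equation}

On $\Sigma_j$ let $H^\pm=Y_jG^\pm Y_j^*$ be the two boundary values, where $H^-$ comes from $\Gamma_j$ and $H^+$ from $\Gamma_{j+1}$. Put $D_j=G^+(s_j)-G^-(s_j)$ and $F_j=(D_j)_{21}$. Integration of \eqref{G} along $\partial V_j$ gives
\[
D_j=-\int_{\partial V_j}(\Theta+\Theta^*)+O(\eps^2).
\]
By \eqref{small} and the choice of the $E_k$ it follows that $F_j=q_j+O(\eps^2)$. So for small $\eps$ the map
\[
(g,q)\longmapsto\big((v_0/H_{11})^2,\ q-F\big)
\]
sends $\mathcal K$ into itself. It is continuous: convergence in $\mathcal K$ implies pointwise convergence of $Q$, and then dominated convergence and Gronwall's inequality give pointwise convergence of $H$, including its boundary values. The Schauder--Tychonoff theorem provides a fixed point.

At the fixed point $F=0$, and $U=-\log H_{11}$ satisfies $Q_{\bar s}=-\frac14(K_T)_se^{2U}$. By Lemma \ref{frob}, $\Delta U=-K_Te^{2U}$ between the cuts, and both $H^+$ and $H^-$ solve \eqref{tr} along $\Sigma_j$.

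\medskip
(iv) \emph{The cuts close up.} The matrices $G^\pm(s_j)$ are close to $I$ and have the same off-diagonal entries and the same determinant. So $D=D_j$ is diagonal and $\|D\|\le C|D_{11}|$.

In the coordinate $\zeta$ the entries $\tilde H^\pm_{11}$ are bounded below and $\det\tilde H^\pm=K_T/4$. Hence $\|N(\tilde H^+)-N(\tilde H^-)\|\le C\|\tilde H^+-\tilde H^-\|$. Lemma \ref{gron} therefore applies to $\tilde H^+-\tilde H^-$ on $\Sigma_j$ with $\nu\le C\eps$. Comparing with the solution $Y_jDY_j^*$ of the unperturbed equation, we get
\[
\big|H^+_{11}-H^-_{11}-D_{11}|w_1|^2-D_{22}|w_2|^2\big|\le C\eps\|D\|\,v_0\qquad\text{on }\Sigma_j.
\]
Divide by $v_0$ and let $t\to\infty$. By \eqref{w} and \eqref{ratio}, $|D_{11}|\le C\eps|D_{11}|$, so $D=0$ for small $\eps$. Uniqueness for \eqref{tr} gives $H^+=H^-$ on all of $\Sigma_j$.

By \eqref{pfaff}, $U$ is then $C^2$ across the cuts. It solves $\Delta U=-Ke^{2U}$ for $t>T+1$, and \eqref{ratio} together with (i) gives \eqref{asy}.\qed

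\subsection{Entire solutions: Proof of Theorem \ref{global}}\label{entire}

We may assume $\gamma\le1/2$. The function $K$ has a positive limit at $\infty$, which we normalize to be $1$, and $|\log K|\le C(1+|z|)^{-\gamma}$. Then $\kappa(z)=K(1/z)$ satisfies \eqref{weak}. Apply Theorem \ref{main} to $u(1/z)-2\log|z|$. In its three cases $k(u)$ equals $\alpha-2$, $n/2-1$ and $\infty$. This proves (a).

For (b), let $\chi$ be a cutoff supported in $\D$ and equal to $1$ near $0$. For $R\ge1$ and $0\le\vartheta\le1$, the functions $\hat K=\exp(\vartheta\chi(z/R)\log K)$ satisfy the above bounds for $K$ uniformly. Let
\[
k(z,\xi)=\frac1{\pi(z-\xi)}\quad(|\xi|<1),\qquad k(z,\xi)=\frac{(z/\xi)^d}{\pi(z-\xi)}\quad(|\xi|\ge1).
\]
For real $\phi\in C(\overline{B_R(0)})$ put
\[
E(z)=-\frac14\iint k(z,\xi)\,\hat K_\xi(\xi)\,e^{2\phi(\xi)},\qquad Q=z^d+E.
\]
Solve \eqref{pfaff} with curvature $\hat K$ and the prescribed values at $0$, first along the real axis and then along vertical lines. The map $(\vartheta,\phi)\mapsto u|_{\overline{B_R(0)}}$ is continuous and compact, since $E$ ranges over an equicontinuous family when $\phi$ is bounded. It is constant for $\vartheta=0$. By Lemma \ref{frob}, its fixed points are entire solutions with curvature $\hat K$.

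We bound these fixed points independently of $R$ and $\vartheta$. Let
\[
\omega(z)=\frac1{|z|(1+|z|)^{d+1/2}},\qquad X=\iint|E|\,\omega,\qquad T(r)=\frac1{2\pi}\int\log^+\frac r{|\xi|}\,d\mu(\xi).
\]
By Jensen's formula, $T(r)$ is $u(0)$ minus the mean of $u$ over $|z|=r$. Using $|z|^d\omega\le|z|^{-3/2}$ and scaling when $|\xi|\ge1$, we find
\[
\iint|k(\cdot,\xi)|\,\omega\le C\Big(1+\log^+\frac1{|\xi|}\Big)(1+|\xi|)^{-d-1/2}.
\]
So $X$ is finite, and
\[
X\le C\sum_{j\ge1}2^{-j(d+3/2)}\,T(2^j).
\]
On the other hand, apply \eqref{trace} to radial segments with $\lambda=L/(1+|z|)$, $L\ge1$, and average over the directions. For $r\ge2$ this gives
\[
T(r)\le CL\log r+\frac CL\iint_{B_r(0)}|Q|\,\frac{1+|z|}{|z|}\le CL\log r+\frac CL(1+X)\,r^{d+2}.
\]
Hence $T(r)\le C(1+X)^{1/2}r^{d/2+1}\log r$. As $d+3/2>d/2+1$, we obtain $X\le C(1+X)^{1/2}$, and so $X\le C$.

It follows that $T(r)\le Cr^{d/2+1}\log r$. Since $|u|\le-u+e^{2u}$, Lemma \ref{local} bounds $u$ on every compact set, independently of $R$ and $\vartheta$. The Leray--Schauder theorem gives a fixed point for $\vartheta=1$. As $R\to\infty$, a subsequence converges in $C^2_{\rm loc}$ to an entire solution with curvature $K$, with polynomial area growth and with $\iint|Q-z^d|\,\omega<\infty$. In the coordinate $s=\log z$ the function $Q$ becomes $z^2Q-1/4$, so the number \eqref{s0} is $d+2$. By the proof of Proposition \ref{schw}, the singularity at $\infty$ has rank $d+2$. (The area is infinite, since otherwise \eqref{e3} would give $\sigma_0=0$.) Thus $k(u)=d/2$.\qed

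\subsection{H\"older continuous curvature: Proof of Theorem \ref{sharp}}\label{example}

We place highly concentrated spheres at the zeros of a holomorphic function. The idea of absorbing the error made by infinitely many such bubbles into the curvature is known from the scalar curvature equation in higher dimensions \cite{TZ}.

Let $m_j=\lceil2^{\varrho j}\rceil$, $d_j=2^{-j^{3/2}}$ and
\[
g(z)=\prod_{j\ge1}\big(1-(2^{-j}/z)^{m_j}\big).
\]
On the annulus $2^{-j-1/2}\le|z|\le2^{-j+1/2}$, the product $g_j$ of all factors except the $j$th satisfies $|g_j|\ge c\,2^{(j-1)^2/2}$ and $|g_j'/g_j|\le C^j$. We work in a small disk $|z|<2^{-J-1/2}$, so that only large $j$ occur. To each zero $\xi$ with $|\xi|=2^{-j}$ attach the disk $B_\xi=B_{d_j}(\xi)$. These disks are disjoint, $|g'(\xi)|\ge2^{j^2/3}$, and $|g|\ge1$ outside the concentric disks of half the radius.

Let $\chi$ be a radial cutoff supported in $\D$ and equal to $1$ on $B_{1/2}(0)$. In $B_\xi$ put
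\[
\rho=|z-\xi|,\qquad\chi_\xi=\chi\Big(\frac{z-\xi}{d_j}\Big),\qquad\psi=\tfrac14\rho^4\,\Delta\big((1-\chi_\xi)\rho^{-2}\big),
\]
and put $\psi=1$ elsewhere. Then $\psi$ is bounded and smooth off $0$, and it vanishes for $\rho<d_j/2$. So $\psi|g|^{-4}$ is bounded. For large $J$ the contraction principle, applied to the logarithmic potential, gives a solution to $\Delta\phi=-\psi|g|^{-4}e^{2\phi}$ with $|\phi|\le1$ and bounded gradient. It is smooth off $0$.

Put $\eps_\xi=e^{\phi(\xi)}/(2|g'(\xi)|^2)\le2^{-j^2/2}$. In $B_\xi$ we can write $e^\phi|g|^{-2}=2\eps_\xi\rho^{-2}e^{h_\xi}$, where $h_\xi(\xi)=0$ and $|\nabla h_\xi|\le C^j$. Define
\[
u=\phi-2\log|g|-\sum_\xi\chi_\xi\log\Big(1+\frac{\eps_\xi^2}{|z-\xi|^2}\Big),\qquad\kappa=-e^{-2u}\Delta u,\qquad\kappa(0)=1.
\]
Outside the disks $B_\xi$ we have $\kappa=1$. For $\rho<d_j/2$ the function $h_\xi$ is harmonic and $u=h_\xi+\log\big(2\eps_\xi/(\eps_\xi^2+\rho^2)\big)$, so $u$ is smooth there and $\kappa=e^{-2h_\xi}$. In the remaining ring, the identity $\Delta(\chi_\xi\rho^{-2})=4(1-\psi)\rho^{-4}$ gives
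\[
\kappa=1+(1-\psi)(e^{-2h_\xi}-1)+O(\eps_\xi^2/d_j^2),
\]
where the last term has gradient $O(\eps_\xi^2/d_j^3)$.

Since $|\nabla\psi|\le C/d_j$, it follows that $|\kappa-1|\le C^jd_j$ and $|\nabla\kappa|\le C^j$ in $B_\xi$, with a larger $C$. So $\kappa$ is positive and continuous. It lies in $W^{1,p}$ because $\sum m_jC^{jp}d_j^2<\infty$. Each $B_\xi$ has area $4\pi+o(1)$ in the metric $e^u|dz|$, and the rest of the disk has finite area. Hence $A_u(r)\asymp r^{-\varrho}$, which excludes (a) and (c). Case (b) is excluded by $u(\xi)=\log(2/\eps_\xi)\ge cj^2$. A dilation transfers the example to $\D$.\qed

\section{Appendix: Potential theory}

For real $\sigma\notin\Z$ define on $\C/2\pi i\Z$
\[
k_\sigma(s)=\frac{e^{\lceil\sigma\rceil s}}{\pi(e^s-1)}.
\]

\begin{proposition}\label{kernel}
Let $f$ be locally bounded with $\|f\|_\sigma<\infty$.
\begin{itemize}
\item[(a)] We have $k_\sigma*f\in W^{1,p}_{\rm loc}$ for all $p<\infty$, $(k_\sigma*f)_{\bar s}=f$ and $\|k_\sigma*f\|_\sigma\le C\|f\|_\sigma$.
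\item[(b)] If $f$ has compact support and $f_{\bar s}\in L^1$, then $\|f\|_\sigma\le C\|f_{\bar s}\|_\sigma$.
\item[(c)] For $0<r_0\le1$, with $C=C(\sigma,r_0)$,
\[
|k_\sigma*f(s)|\le Ce^{\sigma t}\|f\|_\sigma+C\iint_{B_{r_0}(s)}\frac{|f(s')|}{|s-s'|}.
\]
\end{itemize}
\end{proposition}

\begin{proof}
The kernel is meromorphic with a single pole, of principal part $1/(\pi s)$. So it is a fundamental solution of $\partial_{\bar s}$, with the local mapping properties of the Cauchy kernel. Moreover, $|k_\sigma(s)|\le Ce^{\sigma t-c|t|}(1+1/|s|)$, where $c>0$ and $|s|$ is the distance to $0$ on the cylinder. This gives (c) and, by Young's inequality, (a). For (b) use $f=k_\sigma*f_{\bar s}$.
\end{proof}

\begin{proposition}\label{lines}
If a line $\ell$ has distance $d$ from $\xi'$, then
\[
\int_{\ell\cap B_R(\xi')}\frac{|d\xi|}{|\xi-\xi'|}\le C\Big(1+\log^+\frac Rd\Big).
\]
The means of $\log^+(1/|\varphi|)$ and of $\log(1/|\sin\varphi|)$ over any interval of length $l\le1$ are at most $C+\log(1/l)$.
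\end{proposition}

Both assertions follow by direct integration.

\end{document}
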